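# Factorization and cancellation for arbitrary moment-angle complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amelotte and Briggs proved that, for a Gorenstein complex $K$, every tensor decomposition of the cohomology of the moment-angle complex $\mathcal Z_K$ over a field comes from a join decomposition of $K$. We prove this for every simplicial complex, over every principal ideal domain, and for a class of polyhedral products that includes real moment-angle complexes. We show that every Cartesian factor of the homotopy type of $\mathcal Z_K$ is a moment-angle complex, and that $\mathcal Z_K$ can be cancelled from arbitrary products when it has no sphere factor. We also prove that $B$-rigid complexes are closed under joins and that $C$-rigid polytopes are closed under products.

## 1. Introduction

Let $K$ be a simplicial complex on a finite set $V$, with every vertex a face. Write $K_U$ for the full subcomplex on $U\subseteq V$. A *missing face* is a minimal non-face, and a *cone point* is a vertex lying in no missing face.

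The relation "lie in a common missing face" generates an equivalence relation on $V$, whose classes we call *blocks*. We have $K=K_U*K_{V\setminus U}$ exactly when $U$ is a union of blocks. Thus the blocks give the unique decomposition of $K$ into join-irreducible factors.

Throughout, $k$ is a principal ideal domain, possibly a field, with fraction field $F$. Algebras are graded, graded commutative and connected ($A^0=k$), and homomorphisms preserve degree.

Fix finite pointed CW complexes $X_v$, $v\in V$, with $\widetilde H^*(X_v;k)$ free and nonzero. Put
$$Z(K)=\bigcup_{\sigma\in K}D(\sigma),\qquad D(\sigma)=\prod_{v\in\sigma}CX_v\times\prod_{v\notin\sigma}X_v .$$
For $X_v=S^1$ this is the moment-angle complex $\mathcal Z_K$. For $X_v=S^0$ it is the real moment-angle complex. In all cases $Z(K_1*K_2)=Z(K_1)\times Z(K_2)$.

A complex $K$ without cone points is *$B$-rigid over $k$* if $H^*(\mathcal Z_K;k)\cong H^*(\mathcal Z_{K'};k)$ implies $K\cong K'$, for every $K'$ without cone points.

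A simple polytope $P$ is *$C$-rigid* [CPS, CP] if it supports a quasitoric manifold and has the following property: whenever quasitoric manifolds over $P$ and $P'$ have isomorphic integral cohomology rings, $P$ and $P'$ are combinatorially equivalent.

### Previous results

The strongest earlier results I know of are those of Amelotte and Briggs [AB].

- If $k$ is a field, $K$ is Gorenstein over $k$, and $H^*(\mathcal Z_K;k)\cong A_1\otimes\cdots\otimes A_\ell$, then $K=K_1*\cdots*K_\ell$ with $H^*(\mathcal Z_{K_i};k)\cong A_i$ [AB, Theorem 3.2].
- For Gorenstein $K$, if $\mathcal Z_K$ is a nontrivial product up to homotopy, then $K$ is a nontrivial join [AB, Corollary 3.3]. The homotopy types of the given factors are not determined there.
- $B$-rigid Gorenstein complexes, with field coefficients, are closed under joins [AB, Corollary 3.5]. This extends the case of products of simplices in [CPS].

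They leave open whether $C$-rigid polytopes are closed under products [AB, Remark 4.2]. This does not reduce to $B$-rigidity, since Choi and Park [CP] found $C$-rigid polytopes that are not $B$-rigid.

For ordinary tensor products of split finite-dimensional local algebras over a field, unique factorization is due to Horst [Ho] in the commutative characteristic zero case, and to Sakurai [Sa] in general. Those theorems do not identify which cohomology rings are irreducible.

### New results

**Theorem A.** *Let $K$ be any simplicial complex and $k$ any principal ideal domain. If $H^*(Z(K);k)\cong A_1\otimes\cdots\otimes A_\ell$, then $K=K_1*\cdots*K_\ell$ for full subcomplexes $K_i$ with $H^*(Z(K_i);k)\cong A_i$. In particular $Z(K)=\prod_i Z(K_i)$, and for moment-angle complexes this splitting is torus-equivariant.*

**Theorem B.** *Let $K,K'$ have no cone points, and form $Z(K),Z(K')$ from families $X,X'$ as above. Assume that $k$ is a field, or that all $X_v$ and $X'_v$ are circles. If $H^*(Z(K);k)\cong H^*(Z(K');k)$, there is a bijection $B\mapsto B'$ between the blocks such that*
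$$H^*(Z(K_U);k)\cong H^*(Z(K'_{U'});k)$$
*for every union of blocks $U$ and the corresponding union $U'$. Hence any join of complexes that are $B$-rigid over $k$ is $B$-rigid over $k$.*

In the next theorem, spaces are connected and have the homotopy type of CW complexes. No finiteness or simple connectivity is assumed.

**Theorem C.**

1. *Let $K$ be join-irreducible with at least two missing faces. If $\mathcal Z_K$ is a homotopy retract of $Y_1\times\cdots\times Y_\ell$, then it is a homotopy retract of some $Y_i$. If $\mathcal Z_K\times W\simeq Y_1\times\cdots\times Y_\ell$, then for some $i$ and some space $Y_i'$,*
$$Y_i\simeq\mathcal Z_K\times Y_i',\qquad W\simeq Y_i'\times\prod_{j\ne i}Y_j .$$
2. *If no join factor of $K$ is the boundary of a simplex of positive dimension, then $\mathcal Z_K\times W\simeq\mathcal Z_K\times W'$ implies $W\simeq W'$.*
3. *For every $K$, if $\mathcal Z_K\simeq Y_1\times\cdots\times Y_\ell$, then $K=K_1*\cdots*K_\ell$ with $Y_i\simeq\mathcal Z_{K_i}$.*

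The hypothesis in (2) cannot be dropped. Indeed $\mathcal Z_{\partial\Delta^1}=S^3$, and Hilton and Roitberg [HR] constructed a manifold $W\not\simeq Sp(2)$ with $S^3\times W\cong S^3\times Sp(2)$.

**Theorem D.** *A product of simple polytopes is $C$-rigid if and only if every factor is $C$-rigid. The same holds for the analogous notion defined by small covers and mod 2 cohomology.*

This answers the question of [AB] for the original, integral definition of $C$-rigidity. The definition in [AB] is phrased over a field. Rigidity over any one field implies integral rigidity, but I do not claim that rigidity over a fixed field is preserved by products.

The proof in [AB] uses the top class of a Poincaré duality algebra. We use the classes of the missing faces instead. These annihilate so many other classes that all the generators belonging to one block are forced into a single tensor factor, modulo decomposables.

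## 2. The multigrading

For an algebra $A$, let $Q(A)=A^+/(A^+)^2$, so that $Q(\bigotimes A_i)=\bigoplus Q(A_i)$. We use two standard facts repeatedly:

- A homomorphism that is surjective on $Q$ is surjective.
- A surjective endomorphism of a finitely generated $k$-module is injective.

Cone points contribute contractible factors to $Z(K)$, so from now on **$K$ has no cone points**.

Write $Z=Z(K)$, $Z_U=Z(K_U)$ and $H=H^*(Z;k)$. The space $Z$ is connected because every vertex is a face. Let $e_U:Z\to Z_U\to Z$ replace the coordinates outside $U$ by base points. The maps $\varepsilon_v=e_{V\setminus v}^*$ are commuting idempotent ring endomorphisms of $H$. Set
$$H_J=\{y:\ \varepsilon_vy=0\text{ for }v\in J,\quad \varepsilon_vy=y\text{ for }v\notin J\}.$$
Then
$$H=\bigoplus_{J\subseteq V}H_J,\qquad H_\varnothing=k,\qquad H_IH_J\subseteq H_{I\cup J}.$$
The ring map $e_U^*$ is the projection onto
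$$H[U]:=\bigoplus_{J\subseteq U}H_J\cong H^*(Z_U;k).$$
This is the cohomological form of the splitting in [BBCG]. For $\mathcal Z_K$ it is the usual multigrading [BP, §4.5], whose projections are also used in [AB].

**Lemma 2.1.** *If $J$ is a nonempty face, then $H_J=0$. If $\sigma$ is a missing face, then $H_\sigma$ is free and nonzero, and*
$$H_\sigma H_J=0\quad\text{whenever }\sigma\cap J\neq\varnothing .$$

*Proof.* If $J$ is a face, then $Z_J$ is a product of cones, which gives the first claim. It follows that $H_\sigma=\widetilde H^*(Z_\sigma;k)$. The space $Z_\sigma$ is the join of the $X_v$, $v\in\sigma$. So $H_\sigma$ is a shift of $\bigotimes_{v\in\sigma}\widetilde H^*(X_v;k)$, which is free and nonzero.

Let $v\in\sigma\cap J$, $x\in H_\sigma$ and $y\in H_J$. Cover $Z$ by the subcomplexes
$$Z'=\bigcup_{v\notin\tau\in K}D(\tau),\qquad Z''=\bigcup_{v\in\tau\in K}D(\tau).$$
Contracting the factor $CX_v$ of $Z''$ shows that $y|_{Z''}=(\varepsilon_vy)|_{Z''}=0$.

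The class $x$ is pulled back from $Z_\sigma$, and $Z'$ projects into $X_v\times\prod_{u\in\sigma\setminus v}CX_u$. The inclusion of this subspace in $Z_\sigma$ is null-homotopic: first contract the cones, then contract $X_v\times\{*\}$ inside $CX_v\times\{*\}$. Hence $x|_{Z'}=0$.

Thus $xy$ lifts to $H^*(Z,Z'\cup Z'';k)=0$. ∎

The module $Q=Q(H)$ inherits a decomposition $\bigoplus_JQ_J$, and we put $Q[U]=\bigoplus_{J\subseteq U}Q_J=Q(H[U])$. By Lemma 2.1, $Q_\sigma=H_\sigma$ for every missing face $\sigma$. When $H_\sigma$ has rank one, $x_\sigma$ denotes a generator.

Call a block *small* if it consists of a single missing face $\sigma$ and $H_\sigma$ has rank one. Call it *large* otherwise. For $\mathcal Z_K$, the small blocks are exactly the boundaries of simplices, and $|x_\sigma|=2|\sigma|-1$.

Let $S$ and $L$ be the unions of the small and of the large blocks. The Künneth theorem gives
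$$H=H[L]\otimes\Lambda,\qquad \Lambda=\bigotimes_{\sigma\text{ small}}k[x_\sigma]/(x_\sigma^2),\qquad Q=Q[L]\oplus E,\tag{1}$$
where $E=Q[S]$ is free on the classes $x_\sigma$ of the small blocks.

## 3. The key lemma and Theorem A

**Lemma 3.1.** *Let $\psi:H\to A=A_1\otimes\cdots\otimes A_\ell$ be an algebra homomorphism with a left inverse that is an algebra homomorphism. Use $\psi$ to identify $Q$ with a direct summand of $\bigoplus_iQ(A_i)$. Then for every large block $B$ there is a unique index $i(B)$ such that*
$$Q_J\subseteq Q(A_{i(B)})\quad\text{for all $J$ meeting $B$.}$$

*Proof.* For $y\in H^+$, let $y_i$ be the component of its class in $Q(A_i)$. For $i\neq j$, project $A$ onto $A_i/(A_i^+)^2\otimes A_j/(A_j^+)^2$ and take the component in $Q(A_i)\otimes Q(A_j)$. This shows that homogeneous $x,y\in H^+$ with $xy=0$ satisfy
$$x_i\otimes y_j+(-1)^{|x||y|}\,y_i\otimes x_j=0\qquad(i\ne j).\tag{2}$$
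The same holds after extending scalars to $F$.

Choose a homogeneous basis of $H_\sigma$ for each missing face $\sigma\subseteq B$, and let $\Xi$ be the union of these bases. For $x\in\Xi\cap H_\sigma$, let $N_x$ be the span of the other basis elements of $H_\sigma$ and of all $H_J$ with $J\neq\sigma$ and $J\cap\sigma\ne\varnothing$. By Lemma 2.1, $x^2=0$ and $xN_x=0$. Since $H_\sigma=Q_\sigma$ and $Q$ is a summand of $Q(A)$, there is a linear map $f:Q(A)\to k$ with $f(x)=1$ and $f(N_x)=0$.

Call $x,x'\in\Xi$ *adjacent* if $x'\in N_x$. This relation is symmetric. The resulting graph is connected because $B$ is a block, and it has at least two vertices because $B$ is large.

*Step 1: for $x\in\Xi$, exactly one component $x_i$ is not torsion.* At least one is not torsion, since $f(x)=1$. Work over $F$, and suppose that $x_i\neq0\neq x_j$ with $i\ne j$. Let $x'$ be adjacent to $x$. Equation (2) with $y=x'$ gives $x_i'=cx_i$ for some $c\in F$.

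Put $y=x'-cx$. It is homogeneous, because $c\neq0$ forces $|x'|=|x|$. It satisfies $xy=0$ and $y_i=0$. Now (2) gives $x_i\otimes y_h=0$ for all $h\ne i$, so all components of $y$ vanish. This contradicts the linear independence of $x$ and $x'$ in $Q\otimes F$.

Write $i(x)$ for the index just found.

*Step 2: the image of $N_x$ lies in $Q(A_i)$, where $i=i(x)$.* Since $f$ kills torsion, $f(x_i)=1$. Let $y\in N_x$ be homogeneous. Applying $f\otimes1$ to (2) gives
$$y_j=\pm f(y_i)\,x_j\qquad(j\neq i).$$
So these $y_j$ are torsion, and therefore $f(y_i)=f(y)=0$. The same equation now gives $y_j=0$.

*Step 3.* If $x$ and $x'$ are adjacent, Step 2 gives $x'\in Q(A_{i(x)})$, and so $i(x')=i(x)$. Hence $i(x)$ has a constant value $i(B)$ on $\Xi$. Every element of $\Xi$ has a neighbour, so all of $\Xi$ lies in $Q(A_{i(B)})$.

Finally, any $J$ meeting $B$ meets a missing face $\sigma\subseteq B$. Then $H_J\subseteq kx+N_x$ for $x\in\Xi\cap H_\sigma$, so $Q_J\subseteq Q(A_{i(B)})$. The index is unique because $Q_\sigma\neq0$. ∎

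**Proof of Theorem A.** Identify $H=\bigotimes A_i$ and apply Lemma 3.1 to the identity map. Let $L_i$ be the union of the large blocks with $i(B)=i$. If $J$ meets two different $L_i$, then $Q_J=0$. Hence
$$Q[L]=\bigoplus_iQ[L_i],\qquad Q[L_i]\subseteq Q(A_i).$$
By (1), we obtain a decomposition into graded free modules
$$E=Q/Q[L]=\bigoplus_iE_i,\qquad E_i=Q(A_i)/Q[L_i].$$

We next arrange that each $E_i$ is spanned by some of the $x_\sigma$. Consider one degree $d$ at a time.

- Suppose $d$ is even and $2\neq0$ in $k$. Equation (2) with $x=y=x_\sigma$ shows that only one component of $x_\sigma$ is not torsion. As $E$ is torsion-free, $x_\sigma$ already lies in a single $E_i$.
- Otherwise, the tensor factor of $\Lambda$ generated by $E^d$ is the exterior algebra on $E^d$. Every linear automorphism of $E^d$ extends to it. Choose one that takes the basis $\{x_\sigma\}$ to a union of bases of the $E_i^d$.

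Together with the identity on the remaining tensor factors of $H$, these choices give an automorphism $g$ of $H$. Replace each $A_i$ by $g^{-1}(A_i)$. We still have $Q[L_i]\subseteq Q(A_i)$, and now $E_i=Q[S_i]$ for a partition $S=\bigsqcup S_i$ into unions of small blocks.

Put $V_i=L_i\cup S_i$ and $K_i=K_{V_i}$. Then $K=K_1*\cdots*K_\ell$ and $Q=\bigoplus Q[V_i]$. The restriction $\alpha_i:A_i\to H[V_i]$ of $e_{V_i}^*$ is surjective on $Q$, hence surjective. The multiplication map $\bigotimes H[V_i]\to H$ is surjective for the same reason. The composite
$$H=\bigotimes_iA_i\longrightarrow\bigotimes_iH[V_i]\longrightarrow H$$
is therefore surjective, hence injective. Its restriction to $A_i$ is $\alpha_i$, so $\alpha_i$ is an isomorphism. ∎

## 4. Proof of Theorem B

Use primes for objects attached to $K'$, and identify $H=H'$ by the given isomorphism. So $H$ carries two multigradings.

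**Lemma 4.1.** *If $k$ is a field, there is a bijection $B\mapsto B'$ between the large blocks with $Q[B]=Q'[B']$. There is also a bijection between the small blocks that preserves the degree of $x_\sigma$.*

*Proof.* By the Künneth theorem, $H=\bigotimes H'[B']$, taken over all blocks of $K'$. For a large block $B$, Lemma 3.1 gives a block $B'$ with $Q[B]\subseteq Q'[B']$. This block is large, since $\dim Q[B]\ge2$.

By symmetry, $Q'[B']\subseteq Q[B_1]$ for some block $B_1$. Necessarily $B_1=B$, and equality holds throughout. This gives the first bijection. It follows that $Q[L]=Q'[L']$, so $E\cong E'$ as graded vector spaces, which gives the second. ∎

Suppose $k$ is a field. For a large block $B$, the projections $H[B]\to H'[B']$ and $H'[B']\to H[B]$ are surjective by Lemma 4.1, so both are isomorphisms. The Künneth theorem then gives $H[U]\cong H'[U']$ for all unions of blocks.

Now let $k$ be any principal ideal domain, with all $X_v$ and $X'_v$ circles. Because of torsion, $H$ need not be the tensor product of the $H[B]$, so a further argument is needed.

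Match the blocks by applying Lemma 4.1 to $H\otimes F$. For a large block $B$, put
$$\mathfrak a_B=\bigoplus_{J\cap B\neq\varnothing}H_J=\ker e^*_{V\setminus B}.$$
Let $\Omega$ be an algebraic closure of $k/\mathfrak p$, where $\mathfrak p$ is a maximal ideal. A bar denotes $-\otimes_k\Omega$. We use two facts, which hold for both multigradings.

- We have $H_IH_J=0$ whenever $I\cap J\neq\varnothing$ [BP, §4.5]. So the torus $T=(\Omega^\times)^V$ acts on $\bar H$ by algebra automorphisms, with weight spaces $\bar H_J$.
- The Künneth map $H[B]\otimes H[V\setminus B]\to H$ is split injective as a map of modules. So it stays injective after tensoring with $\Omega$.

Let $G$ be the identity component of the linear algebraic group of graded algebra automorphisms of $\bar H$.

**Lemma 4.2.** *For each large block $B$, the group $G$ preserves $\bar{\mathfrak a}_B$.*

*Proof.* Let $\Gamma=\bar H[V\setminus B]$, with projection $p:\bar H\to\Gamma$. For a missing face $\sigma\subseteq B$, the Künneth theorem gives $\bar H[\sigma\cup(V\setminus B)]=\bar H[\sigma]\otimes\Gamma$. Write the projection onto this subalgebra as $y\mapsto p(y)+x_\sigma\partial_\sigma(y)$, with $\partial_\sigma(y)\in\Gamma$. Since the projection is multiplicative,
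$$\partial_\sigma(xy)=\partial_\sigma(x)p(y)+(-1)^{|x|}p(x)\partial_\sigma(y).$$

Choose a basis $y_1,\dots,y_n$ of $\bar{\mathfrak a}_B$ that is homogeneous in degree and multidegree and contains every $x_\sigma$ with $\sigma\subseteq B$. As $B$ is large, for each $a$ there is a missing face $\sigma(a)\subseteq B$ that meets the multidegree of $y_a$ but is not equal to it. Write $x_{\sigma(a)}=y_{b(a)}$, so that $y_{b(a)}y_a=0$.

For $g\in G$, define a linear endomorphism $\Phi_g$ of $\Gamma^n$ by
$$\Phi_g(u)_a=\partial_{\sigma(a)}(gy_{b(a)})\,u_a-u_{b(a)}\,\partial_{\sigma(a)}(gy_a).$$
The product rule shows that the vector $(p(gy_a))_a$ lies in $\ker\Phi_g$.

At $g=1$ we have $\partial_{\sigma(a)}(y_{b(a)})=1$ and $\partial_{\sigma(a)}(y_a)\in\Gamma^+$. Since $\Gamma^+$ is nilpotent, $\Phi_1$ is invertible. So $\Phi_g$ is invertible on a nonempty Zariski open subset of $G$, and there all $p(gy_a)$ vanish. As $G$ is irreducible, they vanish for every $g\in G$. ∎

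**Lemma 4.3.** *For each large block $B$, we have $\bar{\mathfrak a}_B=\bar{\mathfrak a}'_{B'}$.*

*Proof.* Maximal tori of $G$ are conjugate [Bo, §11.3]. So for some $g\in G$, the actions of $T$ and $gT'g^{-1}$ commute. Replace the second multigrading of $\bar H$ by its translate under $g$. By Lemma 4.2, this does not change the ideals attached to the large blocks of $K'$. Now $\bar H$ has a basis that is homogeneous for both multigradings.

Let $\sigma\subseteq B$ be a missing face. Since $\bar H_\sigma$ is a line, $x_\sigma\in\bar H'_{J'}$ for some $J'$. We claim that $J'\subseteq B'$. The class $x_\sigma$ is indecomposable, so by (1) either $J'$ is a small block or $J'\subseteq L'$.

If $J'$ were a small block, then by (1) the annihilator of $x_\sigma$ would be $x_\sigma\bar H$. But $x_\sigma x_\tau=0$ for some missing face $\tau\ne\sigma$ meeting $\sigma$, and $x_\tau\notin x_\sigma\bar H$. Hence $J'\subseteq L'$.

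Let $B_1\neq B$ be another large block, and let $f:H^+\to k$ be the coefficient of $x_\sigma$. Over $F$, the map $f$ factors through $Q\otimes F$. The image of $\mathfrak a'_{B_1'}\otimes F$ there is $Q'[B_1']\otimes F=Q[B_1]\otimes F$, on which $f$ vanishes. So $f(\mathfrak a'_{B_1'})=0$, and therefore $x_\sigma\notin\bar{\mathfrak a}'_{B_1'}$. Thus $J'$ does not meet $B_1'$, which proves the claim.

Now let $0\ne y\in\bar{\mathfrak a}_B$ be homogeneous for both multigradings. Then $x_\sigma y=0$ for some missing face $\sigma\subseteq B$, and $x_\sigma\in\bar H'[B']$ by the claim. Injectivity of the Künneth map forces $y\notin\bar H'[V'\setminus B']$. So $y\in\bar{\mathfrak a}'_{B'}$. This proves one inclusion, and the other follows by symmetry. ∎

**End of the proof of Theorem B.** Let $U$ be a union of large blocks. By Lemma 4.3, the projection $\bar H\to\bar H'[U']$ maps the sum of the $\bar H_J$ with $J\cap U\neq\varnothing$ onto $\bar H'[U']^+$.

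Suppose such a $J$ is not contained in $U$. If $J$ meets a large block outside $U$, then $\bar H_J$ maps to zero by Lemma 4.3. Otherwise $J$ meets $S$, and $\bar H_J$ consists of decomposables by (1). Hence $\bar H[U]\to\bar H'[U']$ is surjective on $Q$, and so surjective.

This holds for every maximal ideal $\mathfrak p$, so $H[U]\to H'[U']$ is surjective. By symmetry there is a surjection in the other direction, so both are isomorphisms. Adding matching small blocks to $U$ and $U'$ tensors both rings with the same exterior algebra.

For the last assertion, let $K=K_1*\cdots*K_\ell$ with each $K_i$ being $B$-rigid over $k$, and take $U$ to be the vertex set of each $K_i$ in turn. We get $K'=K_1'*\cdots*K_\ell'$ with $K_i'\cong K_i$. ∎

**Example.** Let $K$ have exactly two missing faces $\sigma,\tau$, with $\sigma\cap\tau\neq\varnothing$ and $V=\sigma\cup\tau$. The Taylor resolution shows that $H^*(\mathcal Z_K;k)$ is free, with basis in degrees $0$, $2|\sigma|-1$, $2|\tau|-1$ and $2|V|-2$. Any complex with this cohomology has exactly two missing faces, and the degrees determine it up to cone points. So $K$ is $B$-rigid. It is not Gorenstein, since $x_\sigma x_\tau=0$. By Theorem B, all joins of such complexes with each other and with other $B$-rigid complexes are $B$-rigid.

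## 5. Proof of Theorem C

The space $Z=\mathcal Z_K$ is a simply connected finite complex [BP, §4.3]. We take all maps to be based.

**Proof of (1).** Let $Y=\prod Y_j$, with inclusions $\iota_j$ and projections $p_j$. Suppose $s=(s_j):Z\to Y$ and $r:Y\to Z$ satisfy $rs\simeq\mathrm{id}$. Put
$$r_j=r\iota_j,\qquad \mu=r\circ\prod_js_j:Z^\ell\to Z.$$
The restriction of $\mu$ to the diagonal is homotopic to the identity. Its restriction to the $j$th axis is $\mu_j=r_js_j$.

Over a field $k$, the map $\mu^*:H\to H^{\otimes\ell}$ therefore has a left inverse. On $Q$ its components are the $\mu_j^*$, and these sum to the identity. Since $V$ is a single large block, Lemma 3.1 gives an index $i(k)$ such that, on $Q$,
$$\mu_{i(k)}^*=\mathrm{id},\qquad \mu_j^*=0\quad(j\neq i(k)).$$

Fix a missing face $\sigma$, and let $c_j\in\mathbb Z$ be the coefficient of $x_\sigma$ in $\mu_j^*x_\sigma$ in integral cohomology. Taking $k=\mathbb Q$ shows that $c_j=1$ for $j=i:=i(\mathbb Q)$ and $c_j=0$ otherwise. Reducing mod $p$ gives $i(\mathbb F_p)=i$ for every prime $p$.

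So $\mu_i=r_is_i$ induces an isomorphism on cohomology over every prime field. By Whitehead's theorem it is a homotopy equivalence. Hence $Z$ is a homotopy retract of $Y_i$.

Now let $h:Z\times W\to Y$ be a homotopy equivalence with inverse $(r,q)$, and take $s=h|_Z$. Let $Y_i'$ be the homotopy fibre of $r_i$. It is connected and has CW type, and
$$\pi_*Y_i'=\ker r_{i*},\qquad \pi_*Y_i=s_{i*}(\pi_*Z)\times\ker r_{i*}.$$
Let $q'$ be the composite $Y_i'\to Y_i\to Y\xrightarrow{q}W$. The map
$$Z\times Y_i'\xrightarrow{1\times q'}Z\times W\xrightarrow{h}Y\xrightarrow{p_i}Y_i$$
induces $(a,b)\mapsto s_{i*}(a)\,b$ on homotopy groups. So it is a homotopy equivalence.

The homotopy groups of $Y_i'\times\prod_{j\neq i}Y_j$ form the subgroup $\ker(r_ip_i)_*$ of $\pi_*Y$. Since $r_ip_is$ is an equivalence, this subgroup is a complement to $s_*\pi_*Z=\ker q_*$. Hence $q$ induces a homotopy equivalence $Y_i'\times\prod_{j\neq i}Y_j\to W$. ∎

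**Proof of (2).** We may cancel one block at a time, so assume $K$ is as in (1). Apply (1) with $Y_1=Z$ and $Y_2=W'$.

If $i=2$, then $W'\simeq Z\times Y_2'\simeq W$. If $i=1$, then $Z\simeq Z\times Y_1'$. The homotopy groups of $Z$ are finitely generated abelian groups, so $Y_1'$ is contractible. Thus $W\simeq Y_1'\times W'\simeq W'$. ∎

**Proof of (3).** Use (1) to split off the large blocks one at a time. This reduces us to the case where $Z$ is a product of odd spheres of dimension at least $3$.

Each $Y_i$ is a retract of $Z$, so it is simply connected with finitely generated free homology. Thus $H^*(Z;\mathbb Z)=\bigotimes A_i$, where $A_i=H^*(Y_i;\mathbb Z)$. Theorem A gives $K=K_1*\cdots*K_\ell$ with $A_i\cong H^*(\mathcal Z_{K_i};\mathbb Z)$.

For odd $n$, call a class in $A_i^n$ *realizable* if it is the pullback of the generator under some map $Y_i\to S^n$. It suffices to find a basis of each $Q(A_i)^n$ represented by realizable classes. The corresponding maps then assemble to a map $Y_i\to\mathcal Z_{K_i}$ that is surjective on integral cohomology. By comparing ranks it is bijective there, so it is a homotopy equivalence.

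Integer multiples of realizable classes are realizable. The map
$$S^n\times S^n\to S^n,\qquad (x,y)\mapsto2\langle x,y\rangle x-y$$
has degree $-1$ in $y$ and is the identity on the diagonal, so it has degree $2$ in $x$. Hence if $a$ and $b$ are realizable, so is $b+2ma$ for every $m\in\mathbb Z$.

The restrictions to $Y_i$ of the classes $x_\sigma$ of degree $n$ are realizable and generate $Q(A_i)^n$. Choose $w_1,\dots,w_t$ among them that form a basis mod $2$. Since $GL_t(\mathbb Z)\to GL_t(\mathbb F_2)$ is surjective, $Q(A_i)^n$ has a basis $b_1,\dots,b_t$ with $b_j\equiv w_j \pmod 2$. Each $b_j$ has the form $w_j+2\sum_\sigma m_\sigma x_\sigma|_{Y_i}$, so it is represented by a realizable class. ∎

## 6. Proof of Theorem D

Let $k=\mathbb Z$ for quasitoric manifolds and $k=\mathbb F_2$ for small covers. In this section, "manifold over $P$" means one of the corresponding kind.

Let $K$ be dual to a simple polytope $P$. If $U$ is a union of blocks, then $K_U$ is the link of a maximal face of $K_{V\setminus U}$. So it is dual to a face $P_U$ of $P$. The unique decomposition of $P$ into combinatorially indecomposable factors is $\prod_BP_B$.

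A *frame* for $K$ is a family $(w_v)_{v\in V}$ in a free $k$-module $N$ such that $\{w_v:v\notin\sigma\}$ is a basis of $N$ for every maximal face $\sigma$. Its ring is $R/I$, where
$$R=\operatorname{Sym}N,\qquad I=(w^\tau:\tau\text{ a missing face}),\qquad w^\tau=\prod_{v\in\tau}w_v .$$
We use two known results.

**(i)** *The cohomology rings of manifolds over $P$ are exactly the rings of frames for $K$.* This is the theorem of Davis and Januszkiewicz [DJ] in dual form. To translate, let $\Theta\subseteq k^V$ be the row space of a characteristic matrix, and put $N=k^V/\Theta$. Both the characteristic condition and the frame condition say that $k^V=\Theta\oplus k^{V\setminus\sigma}$ for every maximal face $\sigma$.

**(ii)** *There is an algebra isomorphism $\operatorname{Tor}^R(R/I,k)\cong H^*(\mathcal Z_K;k)$.* The part of $\operatorname{Tor}_i$ in polynomial degree $j$ goes to degree $2j-i$. The module $\operatorname{Tor}_1=I/R^+I$ is free on the classes of the $w^\tau$, which correspond to the $x_\tau$. This follows from [BP, Theorem 4.5.4] by factoring out the regular sequence given by a basis of $\Theta$; see [BP, Lemma A.3.5] and [CPS, Lemma 3.7].

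**Proposition 6.1.** *Suppose that manifolds over $P$ and $P'$ have isomorphic cohomology rings over $k$. Then there is a bijection $B\mapsto B'$ of blocks such that, for each $B$, some manifolds over $P_B$ and $P'_{B'}$ have isomorphic cohomology rings over $k$.*

*Proof.* The ideal $I$ contains no linear forms. So the isomorphism lets us regard the two frames $(w_v)$ and $(w'_v)$ as lying in the same module $N$ and defining the same ideal $I\subseteq R$.

By (ii), we obtain an isomorphism $H^*(\mathcal Z_K;k)\cong H^*(\mathcal Z_{K'};k)$ that is the identity on $I/R^+I$. Match the blocks by Lemma 4.1 over $F$. Matching small blocks correspond to simplices of the same dimension, and for these we use the same projective space on both sides.

Let $B$ be large. Write $I_U$ for the ideal generated by the $w^\tau$ with $\tau\subseteq U$, and define $I'_{U'}$ likewise. The space $(I/R^+I)\otimes F$ embeds in $Q\otimes F$. Intersecting it with $Q[B]\otimes F=Q'[B']\otimes F$ shows that the images of $I_B$ and $I'_{B'}$ in $I/R^+I$ have the same $F$-span. Both images are direct summands of this free module, so they are equal. The graded Nakayama lemma now gives
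$$I=I_B+I_{V\setminus B}=I'_{B'}+I_{V\setminus B}.\tag{3}$$

Choose a maximal face $\rho$ of $K_{V\setminus B}$, and put
$$N_0=N/\langle w_v:v\in V\setminus(B\cup\rho)\rangle,\qquad R_0=\operatorname{Sym}N_0 .$$
If $\sigma$ is a maximal face of $K_B$, then $\sigma\cup\rho$ is a maximal face of $K$. So the images of $(w_v)_{v\in B}$ form a frame for $K_B$ in $N_0$. In particular, $N_0$ is free of rank $d(B)=|B|-\dim P_B$.

Every missing face in $V\setminus B$ has a vertex outside $\rho$, so $I_{V\setminus B}R_0=0$. By (3),
$$A_0:=R_0/I_BR_0=R_0/I'_{B'}R_0 .$$
By (i), $A_0$ is the cohomology ring of a manifold over $P_B$, and so it is a finitely generated $k$-module. It remains to show that the images of $(w'_v)_{v\in B'}$ form a frame for $K'_{B'}$ in $N_0$.

Let $\sigma'$ be a maximal face of $K'_{B'}$. Suppose the images of the $w'_v$ with $v\in B'\setminus\sigma'$ do not generate $N_0$. Then, for some prime $p$, there is a surjection $N_0\to\mathbb F_p$ that kills all of them. Every missing face in $B'$ has a vertex outside $\sigma'$, so the induced surjection $R_0\to\mathbb F_p[t]$ kills $I'_{B'}R_0$. This is impossible, because $A_0$ is a finitely generated module.

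So these $d(B')$ elements generate $N_0$, and $d(B')\geq d(B)$. Exchanging the roles of $K$ and $K'$ gives equality. Hence these elements are a basis, as required. ∎

**Proof of Theorem D.** Suppose $P_1\times P_2$ is $C$-rigid. The quotient construction of $N_0$ above works for any union of blocks, so both factors support manifolds.

Suppose manifolds over $P_1$ and $P_1'$ have isomorphic cohomology rings. Multiply both by a manifold over $P_2$. The cohomology modules are free, so the two products also have isomorphic cohomology rings. Hence $P_1\times P_2\cong P_1'\times P_2$, and uniqueness of the decomposition into indecomposable factors gives $P_1\cong P_1'$. Thus every factor of a $C$-rigid polytope is $C$-rigid.

Conversely, let $P$ be a product of $C$-rigid polytopes. It supports a product manifold. By the previous paragraph, all its indecomposable factors $P_B$ are $C$-rigid. If manifolds over $P$ and $P'$ have isomorphic cohomology rings, then Proposition 6.1 gives $P_B\cong P'_{B'}$ for every $B$. Hence $P\cong P'$. ∎
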